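\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\Kv}{K^{\mathrm{vir}}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\ord}{ord}
\title{\bf Canonical models of moduli spaces of stable objects on Calabi-Yau 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

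\begin{abstract}
We prove a canonical bundle formula for moduli spaces of complexes on a
Calabi-Yau 3-fold. It shows that the moduli space at an attractor stability
condition is a canonical model. In Picard number one, we continue the
wall-crossing of limit stable objects by finitely many $K$-negative steps,
and determine the output for all classes outside a strip of bounded width.
The process reaches either the attractor or the empty set, and the threshold
is the extremality bound of a rotating black hole. We also show that a proper
component of a canonical model, consisting of stable objects and having
tangent spaces of dimension at most two, has positive Donaldson-Thomas
invariant.
\end{abstract}

\section{Introduction}
This paper asks where the wall-crossing of stable pairs on a Calabi-Yau
3-fold ends, and what can be said about the objects which survive it.
Our answer is given in terms of the virtual canonical bundle.

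\subsection{Background}
Let $X$ be a smooth projective Calabi-Yau 3-fold. Toda~\cite{Tlim}
constructed moduli spaces of limit stable objects with Chern character
$(-1,0,\beta,n)$. They depend on a real parameter $k$, and for $k\ll0$ they
are the moduli spaces of Pandharipande-Thomas stable pairs. Varying $k$
explains the rationality of the generating series of stable
pairs~\cite{Tgen}, \cite{Br}.

Toda~\cite{Tbir} later found that the passage from $k\ll0$ to $k=0$ is a
minimal model program for d-critical loci: every step decreases the virtual
canonical bundle $\Kv$. These steps split off one dimensional sheaves, and
they do not contract families whose underlying curve moves. To go further
one needs Bridgeland stability conditions at finite volume. Their existence
is now known by Li~\cite{Li} (see also~\cite{LLL}), and an explicit family is
available by Li-Liu-Perry-Zhao~\cite{LLPZ}.

\subsection{Attractor stability conditions}
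String theory suggests an endpoint. The attractor mechanism~\cite{FKS},
\cite{De} assigns to the charge $v$ of a black hole a distinguished point of
the K\"ahler moduli space. We use the following version of it.

\begin{defi}\label{def:att}
A stability condition $\sigma$ with central charge $Z$ is an
\emph{attractor} for $v$ if $Z(v)\neq0$ and there is $\lambda>0$ such that
\[
\chi(v,w)=-\lambda\Imm\frac{Z(w)}{Z(v)}
\qquad\text{for all } w\in H^{\rm even}(X,\mathbb{Q}).
\]
\end{defi}

Physics makes two further predictions. First, in Picard number one, a
rotating black hole with charge $d=H\cdot\beta$ and angular momentum $n/2$
exists in the classical approximation when~\cite{BMPV}
\begin{equation}\label{bmpv}
8d^3>9H^3n^2 .
\end{equation}
Second, the index of a single centered black hole should be
positive~\cite{Sen}. This raises the question of the sign of the
Donaldson-Thomas invariant at an attractor.

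\subsection{Main results}
A \emph{family} is an object $\eE\in D^b(X\times B)$, where $B$ is a smooth
connected projective curve. If $p\colon X\times B\to B$ is the projection,
its virtual canonical degree is
\[
K(\eE)=\deg \mathbf{R}p_*\mathbf{R}\hH om(\eE,\eE).
\]
A family of $\sigma$-semistable objects of a fixed phase is called
\emph{$\sigma$-contracted} if its general fibers are S-equivalent. The
K\"unneth decomposition gives
\begin{equation}\label{kun}
\ch(\eE)=v+\xi+w\cdot[\mathrm{pt}_B],\qquad
v,w\in H^{\rm even}(X),\quad \xi\in H^3(X)\otimes H^1(B).
\end{equation}
The first result holds in any Picard number, and is proved in
Section~\ref{sec:can}.

\begin{thm}\label{main1}
For any family we have
\[
K(\eE)=2\chi(v,w)+\int_{X\times B}\xi^2,\qquad \int_{X\times B}\xi^2\ge0 .
\]
If $\sigma$ is an attractor for $v$ and the fibers of $\eE$ are
$\sigma$-semistable of a fixed phase, then $K(\eE)\ge0$. Equality holds if
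and only if $\eE$ is $\sigma$-contracted.
\end{thm}

It is in this sense that the moduli space at an attractor is a canonical
model. Ampleness of $\Kv$ is discussed in Corollary~\ref{ample}.

Next suppose that $X$ has Picard number one, and fix an ample divisor $H$.
Any class of rank $-r<0$ is uniquely written as
\begin{equation}\label{class}
v=r\,e^{\mu H}\,(-1,\,0,\,DH^2,\,mH^3).
\end{equation}
We set $D_0=\frac12(3|m|)^{2/3}$. For stable pairs we have $r=1$, $\mu=0$,
$D=d/H^3$ and $m=n/H^3$, so that $D>D_0$ is exactly (\ref{bmpv}). The
following theorem is proved in Section~\ref{sec:mmp}.

\begin{thm}\label{main2}
There is a constant $C=C(X,H)$ with the following property. Let $v$ be as in
(\ref{class}), with $D>0$ and $|D-D_0|>C$. Then there are a continuous family
of stability conditions $\sigma_t$, $t\in[t_0,\infty)$, and a finite set
$W\subset(t_0,\infty)$, such that the sets $M_t(v)$ of $\sigma_t$-semistable
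objects of class $v$ in the heart satisfy the following.
\begin{enumerate}
\item[(i)] $M_t(v)$ is constant on each component of
$(t_0,\infty)\setminus W$. For $t\gg0$ it is the set of weakly limit
semistable objects of Definition~\ref{def:weak}.
\item[(ii)] Let $s\in W$ and $0<\epsilon\ll1$. Then
$M_{s\pm\epsilon}(v)\subset M_s(v)$. If a family $\eE$ in
$M_{s\pm\epsilon}(v)$ is $\sigma_s$-contracted but not
$\sigma_{s\pm\epsilon}$-contracted, then $\pm K(\eE)<0$.
\item[(iii)] If $D>D_0+C$, then $\sigma_{t_0}$ is an attractor for $v$.
\item[(iv)] If $D<D_0-C$, then $M_t(v)$ is empty for $t$ close to $t_0$.
\end{enumerate}
\end{thm}

So as $t$ decreases, each wall contracts $K$-negative curves and extracts
$K$-positive ones. For $r=1$ and $\mu=0$ the process starts at the wall
$k=0$, where that of~\cite{Tbir} stops.

Our last result concerns the counting invariant $\DT(M)=\chi(M,\nu_M)$,
where $\nu_M$ is Behrend's function~\cite{Be}. It is proved in
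Section~\ref{sec:sign}.

\begin{thm}\label{main3}
Let $\sigma$ be an attractor for $v$. Let $M$ be a non-empty, proper and
connected open subspace of the moduli space of simple complexes, whose points
are $\sigma$-stable objects of class $v$ and of a fixed phase. If
$\dim\Ext^1(E,E)\le2$ for all $E\in M$, then $\DT(M)>0$.
\end{thm}

Here $M$ may be reducible or non-reduced, and may have rational components
and embedded points. The proof gives a sharp lower bound for $\DT(M)$ when
$\dim M=1$; see Proposition~\ref{ineq}.

These results fall short of a solution of the sign problem, which we leave
open for larger tangent spaces. We also do not treat the strip
$|D-D_0|\le C$, and we do not claim that $M_{t_0}(v)$ is non-empty in (iii).

\subsection{Related work}
The closest earlier work is~\cite{Tbir}, from which the interpretation of
wall-crossing as a minimal model program is taken. For quivers,
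Definition~\ref{def:att} is known as self-stability~\cite{MP}, and the
relation between the Euler form and the canonical class appears
in~\cite{FRS}. The virtual canonical bundle for one dimensional sheaves is
studied in~\cite{MT}. Our proofs rest on the positivity lemma of
Bayer-Macr\`i~\cite{BM} and on the inequality of~\cite{LLPZ}. Comparisons at
large volume similar to Proposition~\ref{large} are found in~\cite{BMT},
\cite{JLMM} and~\cite{Xu}.

\subsection{Notation and convention}
The base field is $\mathbb{C}$, and we assume $K_X=\oO_X$ and
$H^1(\oO_X)=0$. Thus $H^3(X,\mathbb{Q})$ is the only odd rational cohomology
of $X$. The class of an object is its Chern character, and
$\chi(v,w)=\int_Xv^\vee w\td_X$. This form is skew-symmetric. All stability
conditions are numerical and satisfy the support property.

\section{Virtual canonical bundles}\label{sec:can}
\subsection{The positivity lemma}
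Let $\sigma$ be a stability condition, and $\eE$ a family of
$\sigma$-semistable objects of class $v$ and of a fixed phase. The
push-forward of $\eE$ to $X$ has class $w+(1-g(B))v$. Hence the result of
Bayer and Macr\`i takes the following form.

\begin{thm}[{\cite[Lemma 3.3]{BM}}]\label{BM}
The number $\ell_\sigma(\eE)=-\Imm(Z(w)/Z(v))$ is non-negative. It is zero if
and only if $\eE$ is $\sigma$-contracted.
\end{thm}

We need a similar statement for the odd part of (\ref{kun}).

\begin{lem}\label{odd}
For any family we have $\int\xi^2\ge0$. If $\eE$ is $\sigma$-contracted for
some $\sigma$, then $\xi=0$.
\end{lem}
\begin{proof}
The class $\xi$ is a K\"unneth component of $\ch_2(\eE)$, so it is real of
type $(2,2)$. We have $\xi\cdot[\mathrm{pt}_B]=0$, and
$\xi\cdot H\in H^5(X)\otimes H^1(B)=0$ for an ample class $H$ on $X$. Thus
$\xi$ is primitive on the 4-fold $X\times B$, and the Hodge-Riemann relations
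give $\int\xi^2\ge0$.

Consider the holomorphic map from $B$ to the intermediate Jacobian of $X$
which sends $b$ to the Abel-Jacobi image of $c_2(\eE_b)-c_2(\eE_{b_0})$. Since
$c_1(\eE)$ has no odd K\"unneth component, the induced map
$H_1(B,\mathbb{Q})\to H^3(X,\mathbb{Q})$ is $\xi$ up to sign. S-equivalent
objects have the same class in the Grothendieck group, hence the same Chern
classes in the Chow ring. So for a contracted family the map is constant,
and $\xi=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}
Dualizing multiplies $\ch_j$ by $(-1)^j$, so
$\ch(\eE^\vee)=v^\vee+\xi-w^\vee\cdot[\mathrm{pt}_B]$. The complex
$\mathbf{R}p_*\mathbf{R}\hH om(\eE,\eE)$ has rank $\chi(v,v)=0$. By the
Grothendieck-Riemann-Roch theorem,
\[
K(\eE)=\int_{X\times B}\ch(\eE^\vee)\ch(\eE)\td_X
=\chi(v,w)-\chi(w,v)+\int\xi^2 .
\]
This is the formula of the theorem. At an attractor it reads
\begin{equation}\label{att}
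K(\eE)=2\lambda\,\ell_\sigma(\eE)+\int\xi^2 .
\end{equation}
The remaining assertions follow from Theorem~\ref{BM} and Lemma~\ref{odd}.
\qed

\medskip
On the moduli space of simple complexes, the determinant of
$\mathbf{R}p_*\mathbf{R}\hH om$ of the twisted universal object with itself
is a line bundle $\Kv$. A map from $B$ to this space is induced by a family
$\eE$, because the Brauer group of $B$ vanishes. The degree of $\Kv$ on $B$
is then $K(\eE)$.

\begin{cor}\label{ample}
Let $\sigma$ be an attractor for $v$ in the distinguished component of the
stability manifold. If all $\sigma$-semistable objects of class $v$ are
stable, then $\Kv$ is ample on their moduli space.
\end{cor}
\begin{proof}
For $\sigma$ in this component, Mizuno and Yoshida~\cite{MY} show that the
moduli space is projective and $\ell_\sigma$ is ample. By (\ref{att}), the
class $\Kv-2\lambda\ell_\sigma$ is nef.
\end{proof}

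\section{The minimal model program}\label{sec:mmp}
In this section $X$ has Picard number one, and $v$ is as in (\ref{class})
with $D>0$. For a class $w$ and $b\in\mathbb{R}$, we set
\[
u_j^b(w)=\frac{H^{3-j}\cdot(e^{-(\mu+b)H}w)_j}{H^3},\qquad u_j=u_j^0 .
\]
Thus $(u_0,u_1,u_2,u_3)(v)=(-1,0,D,m)$. We also set
\[
R_t=-u_3+tu_1-mu_0,\qquad c=\frac{c_2(X)\cdot H}{12H^3},\qquad t_*=D-c .
\]
We have $c\ge0$ by Miyaoka's inequality. Expanding
$\int v^\vee w\td_X$ gives
\begin{equation}\label{euler}
R_t(v)=0,\qquad \chi(v,w)=rH^3R_{t_*}(w).
\end{equation}
Our plan is to realize $R_t$ as the real part of a central charge, and to
decrease $t$ towards $t_*$.

\subsection{Stability conditions by double tilting}
We recall the construction of~\cite{BMT}. Let $\bB_b$ be the tilt of
$\Coh(X)$ at the slope $\mu+b$. For $\alpha>0$ we put
\[
I_{\alpha,b}=u_2^b-\frac{\alpha^2}{2}u_0,\qquad
\nu_{\alpha,b}=I_{\alpha,b}/u_1^b,
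\]
where $\nu_{\alpha,b}=+\infty$ if $u_1^b=0$. Let $\aA_{\alpha,b}$ be the tilt
of $\bB_b$ at $\nu_{\alpha,b}=0$. It is generated by the
$\nu_{\alpha,b}$-semistable objects of positive slope, and by the shifts
$[1]$ of those of non-positive slope.

A $\nu_{\alpha,b}$-semistable object satisfies
$\Delta=u_1^2-2u_0u_2\ge0$. By~\cite[Theorem 1.1]{LLPZ}, there is a constant
$\gamma=\gamma(X,H)>0$ such that it also satisfies
\begin{equation}\label{BG}
\alpha^2\Delta+4(u_2^b)^2-6u_1^b\bigl(u_3^b-\gamma\sqrt\Delta\bigr)\ge0 .
\end{equation}
This implies the inequality of~\cite{BMSZ} with correction term
$\Gamma=\gamma H^2$~\cite[Corollary 1.2]{LLPZ}. The construction
of~\cite[Section 8]{BMS}, with this correction as in~\cite{BMSZ}, then gives
a continuous family of stability conditions
\begin{equation}\label{BMS}
\bigl(-u_3^b+a_2u_2^b+a_1u_1^b+iI_{\alpha,b},\ \aA_{\alpha,b}\bigr),
\qquad a_1>\gamma+\frac{\alpha^2}{6}+\frac{\alpha|a_2|}{2}.
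\end{equation}

\begin{lem}\label{adm}
Let $f_t(x)=x^3/6-tx+m$. The pair $(R_t+iI_{\alpha,b},\aA_{\alpha,b})$ is a
stability condition, continuous in $(t,\alpha,b)$, as long as
\begin{equation}\label{cond}
t-\frac{b^2}{2}>\gamma+\frac{\alpha^2}{6}
+\left|\frac{\alpha b}{2}+\frac{f_t(b)}{\alpha}\right| .
\end{equation}
Its central charge takes the value $i\bigl(D+(\alpha^2-b^2)/2\bigr)$ at $v$.
\end{lem}
\begin{proof}
In the coordinates $u_j^b$ we have
\[
R_t=-u_3^b-bu_2^b+(t-b^2/2)u_1^b-f_t(b)u_0 .
\]
Substitute $u_0=2(u_2^b-I_{\alpha,b})/\alpha^2$. Up to a real multiple of
$I_{\alpha,b}$, we obtain the real part of (\ref{BMS}) with $a_1=t-b^2/2$ and
$a_2=-b-2f_t(b)/\alpha^2$. Adding a multiple of the imaginary part to the
real part changes neither the heart nor the semistable objects. The last
assertion is a direct computation.
\end{proof}

\subsection{Construction of the path}\label{path}
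We take $C=\gamma+c$, and assume $|D-D_0|>C$. Let $\rho=(3|m|)^{1/3}$, so
that $D_0=\rho^2/2$. For $t>D_0$ we have $f_t'<0$ on $[-\rho,\rho]$ and
$f_t(-\rho)\ge0\ge f_t(\rho)$. Let $x(t)$ be the unique root of $f_t$ in this
interval. Since $x'(t)=x(t)/f_t'(x(t))$, the function $|x(t)|$ is
non-increasing, and it is strictly decreasing if $m\neq0$.

We now choose $\alpha>0$ and $t_0>D_0$ such that
\begin{equation}\label{end}
t_0-\frac{x(t_0)^2}{2}>\gamma+\frac{\alpha^2}{6}+\frac{\alpha\rho}{2},
\qquad t_0\ge t_* .
\end{equation}

\emph{Case $D>D_0+C$.} We put $t_0=t_*$. Then
$t_0-x(t_0)^2/2\ge t_*-D_0>\gamma$, so (\ref{end}) holds for small $\alpha$.

\emph{Case $D<D_0-C$.} For small $\alpha$, the number
$b_0=\sqrt{2D+\alpha^2}$ is less than $\rho$. We put $t_0=b_0^2/6+|m|/b_0$.
Then
\[
t_0-\frac{b_0^2}{2}=\frac1{b_0}\int_{b_0}^{\rho}x^2\,dx
>\int_{b_0}^{\rho}x\,dx=D_0-D-\frac{\alpha^2}{2}.
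\]
It follows that $t_0>D_0>t_*$ and $|x(t_0)|=b_0$. Since $D_0-D>\gamma$, the
condition (\ref{end}) holds for small $\alpha$.

\medskip
By (\ref{end}) and monotonicity, (\ref{cond}) holds with $b=x(t)$ for all
$t\ge t_0$. For $b$ between $0$ and $x(t)$ we have $|f_t(b)|\le|m|$. Hence
there is $t_1>t_0$ such that (\ref{cond}) holds for all these $b$ when
$t\ge t_1$. Choose a continuous function $b(t)$ lying between $0$ and $x(t)$,
equal to $x(t)$ for $t\le t_1$ and to $0$ for $t\ge t_1+1$. We define
\[
\sigma_t=(Z_t,\aA_{\alpha,b(t)}),\qquad Z_t=R_t+iI_{\alpha,b(t)} .
\]
By Lemma~\ref{adm}, $Z_t(v)\in i\mathbb{R}_{>0}$ for $t>t_0$. The same holds
at $t=t_0$ in the first case, while $Z_{t_0}(v)=0$ in the second.

\subsection{Comparison with limit stability}
Let $\cC\subset\bB_0$ be the Serre subcategory defined by $u_1=0$. It consists
of the complexes $E$ in degrees $-1$ and $0$ such that $\hH^0(E)$ has
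dimension at most one, and $\hH^{-1}(E)$ is either zero or a torsion free
slope semistable sheaf of slope $\mu$. Thus $\cC$ is contained both in
$\aA_{\alpha,0}$ and in the category $\aA^p$ of perverse coherent sheaves
used in~\cite{Tlim}.

\begin{defi}\label{def:weak}
An object $E\in\cC$ of class $v$ is \emph{weakly limit semistable} if
$u_3(G)+mu_0(G)\ge0$ for every quotient $G$ of $E$ in $\cC$.
\end{defi}

\begin{rmk}
Suppose $r=1$ and $\mu=0$. In an exact sequence $0\to F\to E\to G\to0$ in
$\cC$, either $F$ or $G$ is a sheaf of dimension at most one. The condition
says that $\ch_3(F)\le0$ in the former case and $\ch_3(G)\ge0$ in the latter.
This is the slope version of limit semistability at $k=0$, used
in~\cite{Tgen}.
\end{rmk}

\begin{prop}\label{large}
There is $t_2$ such that, for all $t\ge t_2$, the set $M_t(v)$ consists
exactly of the weakly limit semistable objects.
\end{prop}
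\begin{proof}
We may assume $b(t)=0$, and we write $I=I_{\alpha,0}$ and
$\aA=\aA_{\alpha,0}$. Let $S\in\bB_0$ be $\nu_{\alpha,0}$-semistable, with
$u_1(S)>0$ and $-I(v)\le I(S)\le0$. Then $u_1(S)\ge1/(rH^3)$, and
$\Delta(S)\ge0$ gives
\[
\alpha^2u_0(S)^2\le u_1(S)^2+2|u_0(S)|\,I(v).
\]
So $|u_0(S)|/u_1(S)$ is bounded independently of $S$. The same holds for
$|u_2(S)|/u_1(S)$, because $u_2=I+\alpha^2u_0/2$. By (\ref{BG}), the ratio
$u_3(S)/u_1(S)$ is bounded above. Therefore there is $t_2$ such that
$R_t(S)>0$ for all such $S$ and all $t\ge t_2$.

Let $G\in\aA$ satisfy $I(G)\le I(v)$, and let $G^{-1}$, $G^0$ be its
cohomology objects with respect to $\bB_0$. The Harder-Narasimhan factors of
$G^{-1}$ are of the above type. Hence
\begin{equation}\label{pos}
R_t(G^{-1})>0\quad\text{if } G^{-1}\neq0 \text{ and } t\ge t_2 .
\end{equation}

An object $E\in\aA$ of class $v$ is $\sigma_t$-semistable if and only if
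$R_t\ge0$ on its subobjects, or equivalently $R_t\le0$ on its quotients.
Suppose that $E$ is semistable. Applying (\ref{pos}) to the subobject
$E^{-1}[1]$ shows $E^{-1}=0$, so $E\in\cC$. Exact sequences in $\cC$ are exact
in $\aA$, and $R_t=-u_3-mu_0$ on $\cC$. Thus $E$ is weakly limit semistable.

Conversely let $E$ be weakly limit semistable, and let $G$ be a quotient of
$E$ in $\aA$. Then $G^0$ is a quotient of $E$ in $\bB_0$, hence in $\cC$. We
conclude that $R_t(G)=R_t(G^0)-R_t(G^{-1})\le0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}
The support property holds with a uniform constant on the compact interval
$[t_0,t_2+1]$. If $t$ is in this interval and $F$ is a Jordan-H\"older factor
of an object of $M_t(v)$, then $|Z_t(F)|\le|Z_t(v)|$. So the classes of all
such $F$ form a finite set $\Sigma$. For $e\in\Sigma$ the function
$t\mapsto R_t(e)$ is affine. Let $W$ be the set of zeros in $(t_0,\infty)$ of
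those functions which are not identically zero.

(i) For a fixed object $E$, the set of $t$ with $E\in M_t(v)$ is closed, by
continuity of the largest and smallest phases of $E$. Suppose that it
contains a point $t\in(t_0,t_2+1)\setminus W$. The $\sigma_t$-stable factors
$F$ of $E$ then satisfy $R_{t'}(F)=0$ for all $t'$. Stability of a fixed
object is an open condition, so for $t'$ near $t$ they remain stable of phase
$1/2$. Hence $E\in M_{t'}(v)$. Together with Proposition~\ref{large}, this
proves (i).

(ii) The inclusions follow from (i) and closedness. Let $\eE$ be as in the
statement, with $w$ and $\xi$ as in (\ref{kun}). We have
$\ell_{\sigma_t}(\eE)=R_t(w)/|Z_t(v)|$ for $t=s$ and $t=s\pm\epsilon$. By
Theorem~\ref{BM},
\[
R_s(w)=0,\qquad R_{s\pm\epsilon}(w)=\pm\epsilon\,u_1(w)>0 .
\]
Lemma~\ref{odd} gives $\xi=0$. By Theorem~\ref{main1} and (\ref{euler}),
\[
K(\eE)=2rH^3R_{t_*}(w)=2rH^3(t_*-s)\,u_1(w).
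\]
Since $s>t_0\ge t_*$, we obtain $\pm K(\eE)<0$.

(iii) Here $t_0=t_*$. By (\ref{euler}), Definition~\ref{def:att} holds with
$\lambda=rH^3|Z_{t_0}(v)|$.

(iv) Here $Z_t(v)\to0$ as $t\to t_0$. The uniform support property excludes
semistable objects of class $v$ for $t$ near $t_0$. \qed

\section{Signs of counting invariants}\label{sec:sign}
\subsection{Critical charts}
The moduli space of simple complexes on $X$ is a d-critical locus, whose
canonical bundle is the restriction of $\Kv$ to the reduced
space~\cite{BBBJ}. We use the following facts on a d-critical locus $M$,
from~\cite[Section 2]{Jo}.
\begin{itemize}
\item Near a point $p$, the space $M$ is the critical locus of a holomorphic
function $f$ on a manifold $U$, with $f=0$ on $M_{\rm red}$. One can take
$\dim U=\dim T_pM$. Such a chart identifies $\Kv$ with $K_U^{\otimes2}$ on
$M_{\rm red}$.
\item Any two charts become locally isomorphic after adding sums of squares
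$z_1^2+\dots+z_k^2$ of new variables. Under this operation the
identifications of $\Kv$ are related by the factor
$(dz_1\wedge\dots\wedge dz_k)^{\otimes2}$.
\end{itemize}
If $F_p$ is the Milnor fiber of $f$ at $p$, then by~\cite{Be}
\begin{equation}\label{beh}
\nu_M(p)=(-1)^{\dim U}\bigl(1-\chi(F_p)\bigr).
\end{equation}

Suppose that $\dim U=2$ and $f\neq0$. We factor the germ of $f$ at $p$ as
$\prod_{j=1}^{q}f_j^{N_j}$, where the $f_j$ define distinct irreducible
branches $C_j$. We write $\delta_j$ for the delta invariant of $C_j$, and
$c_{jl}$ for the local intersection number of $C_j$ and $C_l$. The following
formula is classical; we include a proof.

\begin{lem}\label{milnor}
We have $\chi(F_p)=\sum_jN_j(1-k_j)$, where
$k_j=2\delta_j+\sum_{l\neq j}c_{jl}$.
\end{lem}
\begin{proof}
Let $\pi\colon Y\to U$ be a log resolution which blows up $p$, and let $T$ be
the reduced total transform of $\{f=0\}$. For an exceptional curve $E$, let
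$E^\circ$ be the complement in $E$ of the other components of $T$. Then
$\chi(E^\circ)=-(K_Y+T)\cdot E$. Write $K_Y+T=\pi^*(K_U+\sum_lC_l)+G$ with $G$
exceptional, and let $\widetilde C_j$ be the strict transform of $C_j$.
A'Campo's formula~\cite{AC} gives
\[
\chi(F_p)=\sum_E\ord_E(f)\,\chi(E^\circ)
=-\sum_jN_j\,G\cdot(\pi^*C_j-\widetilde C_j)
=\sum_jN_j\,G\cdot\widetilde C_j .
\]
On $\widetilde C_j$, the residue of a generator of $K_Y+T$ has a simple pole,
while that of a generator of $K_U+\sum_lC_l$ has a pole of order $k_j$. Thus
$G\cdot\widetilde C_j=1-k_j$.
\end{proof}

\subsection{An inequality in dimension one}
\begin{prop}\label{ineq}
Let $M$ be a proper connected d-critical locus of dimension one, with
$\dim T_pM\le2$ for all $p$. Let $B_i$ be the normalizations of its
irreducible components, and $m_i$ their multiplicities. Then
\[
\DT(M)\ge\frac12\sum_im_i\deg_{B_i}\Kv .
\]
Equality holds if and only if $M$ is locally the critical locus of $y^N$ on
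$\mathbb{C}^2$.
\end{prop}
\begin{proof}
Adding a square if necessary, we may use two dimensional charts at all
points. There is a finite set $P\subset M$ outside which the chart along
$B_i$ is $f=y^N$, with $N=m_i+1$. Let $B_i^\circ$ be the complement in $B_i$
of the preimage of $P$, and let $g_i$ be the genus of $B_i$.

We first compute the degree of $\Kv$. Near a point of $B_i^\circ$ consider a
chart of the form $y^N+z_1^2+\dots+z_k^2$. We claim that the section
\begin{equation}\label{sect}
(dy\wedge dz_1\wedge\dots\wedge dz_k)^{\otimes2N}
\end{equation}
of the $2N$-th power of the determinant of the conormal bundle of $B_i^\circ$
is independent of such coordinates. Let $(y',z')$ be another choice. If
$N=2$, the linear part of the change in the normal directions is orthogonal,
so its determinant is $\pm1$. Suppose $N\ge3$. The functions $z'_j$ lie in
the Jacobian ideal $(y^{N-1},z_1,\dots,z_k)$, so the linear part is block
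triangular, and its block in the variables $z$ is orthogonal. On $\{z=0\}$ we
have $y'^N\equiv y^N$ modulo $y^{2N-2}$. As $2N-2>N$, this gives
$(\partial y'/\partial y)^N=1$ along $B_i^\circ$. The claim follows.

Consequently the sections (\ref{sect}) glue to a trivialization of
$(\Kv\otimes K_{B_i}^{-2})^{\otimes N}$ on $B_i^\circ$. Take $p\in P$ and a
branch $C_j$ at $p$ with $N_j\ge2$. Near a general point of $C_j$ we may take
$y=f_j\prod_{l\neq j}f_l^{N_l/N_j}$. By adjunction $df_j$ vanishes to order
$2\delta_j$, as a section of $K_U\otimes K_{B_i}^{-1}$ on the normalization.
So $dy$ has order
\[
h_j=2\delta_j+\sum_{l\neq j}\frac{N_l}{N_j}c_{jl}.
\]
Summing over all components, we obtain
\begin{equation}\label{degK}
\frac12\sum_im_i\deg_{B_i}\Kv
=\sum_im_i(2g_i-2)+\sum_{p\in P}\sum_j(N_j-1)h_j .
\end{equation}
Branches with $N_j=1$ do not lie in $M$, and they contribute zero to the sum.

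Next we compute $\DT(M)$. By (\ref{beh}) we have $\nu_M=-m_i$ on
$B_i^\circ$. Each branch with $N_j\ge2$ gives one puncture of some $B_i$.
Using Lemma~\ref{milnor}, we get
\begin{align}
\DT(M)&=\sum_im_i(2g_i-2)
+\sum_{p\in P}\Bigl(1-\chi(F_p)+\sum_j(N_j-1)\Bigr)\notag\\
&=\sum_im_i(2g_i-2)+\sum_{p\in P}\Bigl(1-q+\sum_jN_jk_j\Bigr).\label{degDT}
\end{align}
The contribution of $p$ to the difference of (\ref{degDT}) and (\ref{degK})
is
\[
1-q+2\sum_j\delta_j+\sum_{j<l}\Bigl(\frac{N_j}{N_l}+\frac{N_l}{N_j}\Bigr)c_{jl}
\ \ge\ (q-1)^2+2\sum_j\delta_j .
\]
Here we used $c_{jl}\ge1$ and $a+a^{-1}\ge2$ for $a>0$. This contribution is
non-negative, and it vanishes exactly when there is a single smooth branch.
\end{proof}

\subsection{Proof of Theorem~\ref{main3}}
\begin{prop}\label{positive}
Let $M$ be a non-empty proper connected d-critical locus with
$\dim T_pM\le2$ for all $p$. If $\Kv$ has positive degree on every curve in
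$M$, then $\DT(M)>0$.
\end{prop}
\begin{proof}
If $\dim M=0$, then $\DT(M)$ is a Milnor number, which is positive. If
$\dim M=1$, we apply Proposition~\ref{ineq}. If $\dim M=2$, the points of
local dimension two form a closed set. They are smooth points of $M$, so this
set is also open. Thus $M$ is a smooth proper surface, hence projective, and
$\Kv=K_M^{\otimes2}$. Since $K_M$ is positive on every curve, the
classification of surfaces shows that $M$ is minimal of general type. The
Bogomolov-Miyaoka-Yau inequality gives $\DT(M)=c_2(M)\ge K_M^2/3>0$.
\end{proof}

In the situation of Theorem~\ref{main3}, we have $T_EM=\Ext^1(E,E)$. Distinct
stable objects are not S-equivalent, so Theorem~\ref{main1} shows that $\Kv$
is positive on every curve in $M$. Proposition~\ref{positive} completes the
proof. \qed

\section{Examples}
\subsection{Lines in Picard number one}
For one dimensional sheaves, the positivity of $\Kv$ can be read off directly
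from Theorem~\ref{main1}. Let $X\subset\mathbb{P}^N$ have Picard number one.
Let $M$ be the moduli space of stable one dimensional sheaves of degree one
and Euler characteristic one. Its points are the structure sheaves of lines,
and $n_1=\DT(M)$ is Katz's genus zero invariant in degree one~\cite{Ka}.

\begin{cor}
The invariant $n_1$ is at least the number of connected components of $M$. In
particular $X$ contains a line if and only if $n_1\neq0$.
\end{cor}
\begin{proof}
The normal bundle of a line $L\subset X$ has rank two and degree $-2$, and it
embeds into $\oO_L(1)^{\oplus N-1}$. Hence $\dim\Ext^1(\oO_L,\oO_L)\le2$. For
a non-constant family of lines, the class $w$ has rank zero, and its first
Chern class is the non-zero effective divisor $S$ swept out by the lines. So
$K(\eE)\ge2\chi(v,w)=2L\cdot S>0$. Now apply Proposition~\ref{positive} to
each connected component.
\end{proof}

\subsection{The Fermat quintic}
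The lines on the Fermat quintic form $50$ curves of genus six, each of
multiplicity two. They meet in pairs at $375$ points, where the ideal of $M$
is $(x^3y^2,x^2y^3)$~\cite{AK}, \cite{CK}. The chart at such a point is
$f=x^3y^3$, so $h_j=k_j=1$. Each curve contains $15$ of these points, and
$\frac12\deg\Kv=10+15=25$ on it. Formula (\ref{degDT}) gives
\[
\DT(M)=50\cdot2\cdot10+375\cdot5=2875 .
\]
The lower bound of Proposition~\ref{ineq} is $50\cdot2\cdot25=2500$. Each of
the $375$ points contributes one to the difference.

\subsection{Complete intersection curves}
Suppose that $X$ has Picard number one, and let $\Gamma\subset X$ be a
complete intersection curve of divisors in $|aH|$ and $|bH|$. The class of
the shifted ideal sheaf $I_\Gamma[1]$ has $D=ab$ and $m=-ab(a+b)/2$. Therefore
$D_0\ge(9/8)^{1/3}D$, and Theorem~\ref{main2}~(iv) applies once $ab$ is large.
Every object of this class is destabilized before an attractor is reached.

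\end{document}
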